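# Killing of Transport by Every Irreducible Commuting Dissipator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Local interactions spread a disturbance through a lattice, and dissipation damps it. Descamps showed that a commuting dissipator can stop the spreading, provided the full dynamics is frustration free, preserves a convex hull of product observables, and decays on that set. We remove these hypotheses. Take any irreducible commuting dissipator of finite range and rate $\lambda$, in any dimension, and any sufficiently weak perturbation with tails $e^{-\mu d}$. Then commutators decay as $e^{-\theta(\lambda t+\mu d)}$, where $\theta$ tends to the optimal value $1$ as the perturbation vanishes. The perturbed dynamics is gapped and rapidly mixing, even if the dissipator never contracts the Wasserstein distance. For translation-invariant dissipators, irreducibility is also necessary. For those of projective form, arbitrarily weak dissipation localizes every frustration-free dynamics exactly when the fixed state is faithful.

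## I. Introduction

Lieb and Robinson [1] proved in 1972 that signals in a spin lattice have a bounded speed. Static disorder can bring them to a halt [2], and so can noise. Burrell, Eisert and Osborne [3] found localization above a noise threshold, and Descamps [4] found dissipative dynamics whose signals decelerate. In [5], Descamps treated a local generator in competition with a dissipator whose terms commute. That result is our starting point.

Later work has approached this competition as a question of stability. Rapid mixing protects local expectation values against weak perturbations [6]. Rapid mixing itself can be destroyed by them [7], and its stability is undecidable in general [8].

There are two main routes to positive results for quantum spins. One expands in the norm of the perturbation around independent sites [9]. The other shows contraction of an oscillator norm or, dually, of the quantum Wasserstein distance [8, 10–13]. Classically, monotonicity gives a third route [14]. The sufficient conditions of [7] also include classes of commuting models. We have not been able to check their exact hypotheses, and we claim no priority for rapid mixing in the cases they cover.

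### A. Local Lindblad Dynamics

Let $\Lambda$ be a subset of $\mathbb Z^D$ or a discrete torus, with the maximum distance $d$. Each site carries a finite-dimensional Hilbert space. We write $\mathcal A_X$ for the observables supported in a finite set $X$. A Lindbladian is the generator of a semigroup of unital completely positive maps, which we call channels. Observables evolve by

$$\partial_tA(t)=(L_0(t)+L_1)[A(t)],\qquad L_0(t)=\sum_Z I^0_Z(t),\qquad L_1=\sum_Z I^1_Z ,$$

where the terms labelled $Z$ are supported in the finite set $Z$. For infinite $\Lambda$, $A(t)$ is the limit of finite truncations (Lemma 1). We measure relaxation by

$$\|A\|_\circ=\inf_{c\in\mathbb C}\|A-c\mathbb 1\|.$$

### B. From Light Cones to Localization

Throughout, $A\in\mathcal A_X$ and $B\in\mathcal A_Y$. Dissipative Lieb–Robinson bounds [15] make $[B,A(t)]$ small outside a light cone. We call the dynamics *localized*, with length $\xi$, if

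$$\sup_{t\ge0}\|[B,A(t)]\|\le \operatorname{poly}(|X|,|Y|)\,\|A\|\|B\|\,e^{-d(X,Y)/\xi}.$$

We call it *ballistic* if there are observables $A_t,B_t$ of norm one, with supports of size $O(t)$ at distance at least $ct$ for some $c>0$, such that $\liminf_{t\to\infty}\|[B_t,A_t(t)]\|>0$. The two properties exclude each other.

### C. Killing of Transport along a Tilted Surface

The result of [5] is a bound proportional to $e^{(v-\lambda)t-\mu d(X,Y)}$. (Its statement has the factor $e^{(v-\lambda)t}-1$, which is negative for $\lambda>v$. We drop the $-1$, as its appendix does.) It assumes that $L_0+L_1$ is irreducible and frustration free, that it preserves a convex hull of product operators, and that a decay estimate holds on this set after arbitrary local terms are deleted. These assumptions constrain the structure of $L_0$. Ours constrain only its strength.

The idea is as follows. If every term of an irreducible commuting dissipator runs to completion, the initial observable is erased. With a perturbation present, this does not happen at a common time throughout a large region. But the terms commute, so they may finish at different times, along a tilted surface in space-time that avoids the perturbation.

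We construct this surface by the duality of Lipschitz percolation [16]. Coherent perturbations have amplitudes rather than probabilities, so a union bound is unavailable. We replace it by inclusion–exclusion over faults, as in Aliferis, Gottesman and Preskill [17], applied to multiscale clusters of the kind introduced by Fröhlich and Spencer [18].

## II. Localization

We make three assumptions on the dissipator.

**(D1)** The $I^1_Z$ are mutually commuting Lindbladians, and $I^1_Z=0$ if $\operatorname{diam}Z>r$.

**(D2)** The limits $E_Z=\lim_{t\to\infty}e^{tI^1_Z}$ exist, and $\|e^{tI^1_Z}-E_Z\|_{cb}\le\kappa e^{-\lambda t}$ with $\lambda>0$.

**(D3)** $L_1$ is irreducible: every local $A$ with $L_1[A]=0$ is a multiple of $\mathbb 1$.

Condition (D2) concerns one local term at a time. For finite $\Lambda$, (D3) says that the stationary state is unique. We assume neither detailed balance nor translation invariance.

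The perturbation is piecewise continuous in time, and each $I^0_Z(t)+I^1_Z$ is a Lindbladian. This allows Hamiltonians, additional noise, and errors in the jump operators of $L_1$ that spoil their commutativity. For a fixed $\mu>0$, its strength is

$$v=\sup_x\sum_{Z\ni x}J_Z\,e^{\mu\operatorname{diam}Z},\qquad J_Z=\sup_t\|I^0_Z(t)\|_{cb}.$$

The interaction norm of [5] controls $v$ for every smaller value of $\mu$.

**Result 1.** *Assume (D1)–(D3) and let $0<\theta<1$. There are $\varepsilon,C>0$, depending only on $D,r,\kappa,\mu,\theta$, such that $v\le\varepsilon\lambda$ implies, for all $A\in\mathcal A_X$, $B\in\mathcal A_Y$ and $t\ge0$,*

$$\|[B,A(t)]\|\le C\,|X|\min\{|X|,|Y|\}\,\|A\|\|B\|\,e^{-\theta(\lambda t+\mu d(X,Y))},\tag{1}$$

$$\|A(t)\|_\circ\le C\,|X|\,\|A\|\,e^{-\theta\lambda t}.\tag{2}$$

Neither exponent can be replaced by one with $\theta>1$. Depolarizing noise with $L_0=0$ damps a one-site observable at rate exactly $\lambda$. A single coupling of norm $ve^{-\mu d}$ across a distance $d$ produces a commutator of order $e^{-\mu d}$ at fixed time.

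For time-independent $L_0$, (2) gives a unique stationary state $\omega'$, with $\|A(t)-\omega'(A)\mathbb 1\|\le2\|A(t)\|_\circ$. On a finite lattice, every state is therefore within $2C|\Lambda|e^{-\theta\lambda t}$ of $\omega'$ in trace norm at time $t$. The gap is at least $\theta\lambda$, and the mixing time is $O(\lambda^{-1}\log|\Lambda|)$.

Irreducibility cannot be dropped.

**Result 2.** *Let $L_1$ be translation invariant on $\mathbb Z^D$ and satisfy (D1) but not (D3). Then there are finite-range Lindbladians $L_0$ of arbitrarily small strength for which $L_0+L_1$ is ballistic.*

We can also decide when a threshold on $v/\lambda$ is needed in the frustration-free setting. Under (D1)–(D3), $e^{tL_1}[A]\to\omega(A)\mathbb 1$ for a state $\omega$. Call a time-independent $L_0$ *frustration free* if each $I^0_Z$ is a Lindbladian with $\omega\circ I_Z^0=0$.

**Result 3.** *Let $L_1=\lambda\sum_Z(E_Z-\mathrm{id})$, with idempotent channels $E_Z$, be translation invariant on $\mathbb Z^D$ and satisfy (D1) and (D3).*

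*(i) If $\omega$ is faithful on every local algebra, then for all $\lambda>0$ and every frustration-free $L_0$ with $v<\infty$,*

$$\|A(t)-\omega(A)\mathbb 1\|\le C|X|\|A\|\,\big(1+(\lambda+v)t\big)^{D/2}e^{-\lambda t/2}.\tag{3}$$

*The dynamics is localized with $\xi\le C(1+v/\lambda)$. Here $C$ depends only on $\mu$ and the maps $E_Z$.*

*(ii) Otherwise, for every $\lambda$ there is a finite-range frustration-free $L_0$ for which $L_0+L_1$ is ballistic.*

Part (i) adapts the standard combination of entropy decay and finite propagation speed [19]. The proofs are in the appendices.

### A. Pauli Noise

Let $L_1[\cdot]=\sum_a\gamma_a(P_a\cdot P_a-\cdot)$, with distinct Pauli strings $P_a$ of bounded diameter and rates $\gamma_a\ge\lambda/2$. These terms commute even when the strings anticommute, so (D1) and (D2) hold. Condition (D3) says that no nontrivial finite Pauli string commutes with all the $P_a$. Two chains show why the two routes described in the introduction cannot give Result 1.

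First take the strings $\sigma^z_j$ and $\sigma^x_j\sigma^x_{j+1}$ on $\mathbb Z$, at rate $\lambda/2$. This dissipator is irreducible. Add $\epsilon\sum_j(\sigma^x_j\cdot\sigma^x_j-\cdot)$. Then $\sigma^z_1\cdots\sigma^z_m$ has eigenvalue $-2\lambda-2\epsilon m$. For any $\epsilon<0$ this is positive once $m$ is large. Hence no argument that uses only the norm of the perturbation can prove (2).

Next add a flag qubit at each site. Let $E_j$ reset flag $j$ to $0$ and apply $\sigma^z_j$ and $\sigma^x_j\sigma^x_{j+1}$, independently with probability $1/2$ each. Then $L_1=\lambda\sum_j(E_j-\mathrm{id})$ satisfies (D1)–(D3). Define $A_N=\sigma^z_{a+1}\cdots\sigma^z_b$, where $a<b$ are the outermost sites of $[0,N]$ with flag $1$. If there are fewer than two such sites, put $a=b$ and $A_N=\mathbb 1$.

Start with all flags equal to $1$ and all spins up. Only $E_a$ and $E_b$ could change this parity, and the flags certify that neither has acted. So $A_N=1$ with certainty at all times. Flipping spin $j$ initially changes the value to $-1$ exactly when $a<j\le b$.

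Consider the oscillator norm $|||O|||=\sum_j\sup_{U}\|[U,O]\|$, where $U$ runs over unitaries at site $j$. We obtain

$$|||e^{tL_1}[A_N]|||\ge2\,\mathbb E[b-a]\ge2N-4e^{\lambda t},\qquad |||A_N|||\le2N+2 .$$

Letting $N\to\infty$ shows that this norm is not strictly contracted at any time. Result 1 applies nevertheless.

### B. Classical Stochastic Processes and Jump Dynamics

When the perturbation consists of random jumps, the threshold is explicit and no geometry is needed. The following proposition also holds on commutative algebras, where every Markov perturbation has this form.

**Proposition.** *Let a family $\mathcal Z$ of sets cover a finite set of sites. Let $E_Z$, $Z\in\mathcal Z$, be commuting idempotent channels whose product maps every observable to a scalar. For arbitrary channels $T_Y$ and rates $g_Y\ge0$, put*

$$L=\lambda\sum_Z(E_Z-\mathrm{id})+\sum_Yg_Y(T_Y-\mathrm{id}),\qquad u=\max_Z\sum_{Y\cap Z\ne\emptyset}g_Y\,\#\{Z'\in\mathcal Z:Z'\cap Y\neq\emptyset\}.$$

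*If $\gamma(\lambda-\gamma)>u\lambda$, then*

$$\|e^{tL}[A]\|_\circ\le\Big(1-\frac{u\lambda}{\gamma(\lambda-\gamma)}\Big)^{-1}|\mathcal Z|\,\|A\|\,e^{-\gamma t}.$$

Such $\gamma$ exist whenever $\lambda>4u$, and their supremum is $\lambda-u-O(u^2/\lambda)$.

*Proof.* The map $e^{tL}$ is the average of products of channels applied at the rings of independent Poisson clocks. Let $\tau_Z(s)$ be the first ring of $E_Z$ after $s$. A *path* is a sequence $Z_0,(Y_1,s_1),Z_1,(Y_2,s_2),\dots$ in which consecutive sets meet, $T_{Y_i}$ rings at $s_i\le t$, and $s_{i+1}<\tau_{Z_i}(s_i)$, with $s_0=0$.

Call a ring of $T_Y$ early if it lies on a path, and late otherwise. Put $h(Z)=\tau_Z(s)$, where $s$ is the time of the last early ring meeting $Z$, or $0$ if there is none. Among the rings meeting $Z$, the early ones precede $h(Z)$ and the late ones follow it. Call the other rings of $E_Z$ early or late according as they precede or follow $h(Z)$.

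Suppose all $h(Z)\le t$. Exchanging commuting factors brings the product to the form $W_{\rm late}\big(\prod_ZE_Z\big)W_{\rm early}$, which maps $A$ to a scalar.

Otherwise there is a path ending in some $Z_m$ with $s_{m+1}:=t<\tau_{Z_m}(s_m)$. Take a shortest one. Its rings are distinct. The clock of $Z_i$ is silent on $(s_i,s_{i+1}]$, and such intervals belonging to the same clock are disjoint, since an overlap would give a shortcut. The expected number of these paths is at most

$$|\mathcal Z|\sum_{m\ge0}u^m\int\prod_{i=0}^me^{-\lambda(s_{i+1}-s_i)_+}\,ds_1\cdots ds_m=|\mathcal Z|e^{-\gamma t}\sum_{m\ge0}u^m\phi^{*(m+1)}(t),$$

where $\phi(s)=e^{\gamma s-\lambda s_+}$. Now use $\phi\le1$ and $\int\phi=\lambda/(\gamma(\lambda-\gamma))$. ∎

### C. Preparation of Graph States

Let $U_k$ be the stabilizers of a graph state whose edges have bounded length. The controlled-phase circuit conjugates the jump operators $\frac12(\mathbb 1+U_k)\sigma^z_k$ to one-site amplitude damping, so (D1)–(D3) hold. Result 1 gives the bound (1) for every weak perturbation, including those that move the fixed point.

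The state is not faithful. For a translation-invariant graph, with each term replaced by its projective version, Result 3(ii) shows that a threshold is unavoidable even if the perturbation fixes the graph state.

## III. Conclusion

A translation-invariant dissipator satisfying (D1) and (D2) kills all sufficiently weak transport if and only if it is irreducible. The rates in time and space then approach their optimal values together. In the projective case, it kills frustration-free transport of every strength if and only if its fixed state is also faithful.

For coherent perturbations our threshold $\varepsilon$ is small and has not been optimized. The proof uses the finite range of the dissipator, and it reaches non-commuting dissipators only near commuting ones.

## Appendix A: Proof of Result 1

Write $Y^+$ for the set of sites within distance $r$ of $Y$, and $Y\sim Z$ if $d(Y,Z)\le r$. Fix $A\in\mathcal A_X$ and a finite set $\Lambda_0\supset X$. Let $\mathcal Z$ consist of all sets of diameter at most $r$ that meet $\Lambda_0$. This includes sets with $I_Z^1=0$, for which $E_Z=\mathrm{id}$.

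Let $\Phi(t,s)$ be the propagator of

$$\sum_{Z\subset\Lambda_0}I^0_Z(t)+\sum_{Z\in\mathcal Z}I^1_Z ,$$

which acts on $\Lambda_0^+$. Let $\Phi^Y$ be the propagator with the terms $I^0_Z$, $Z\sim Y$, deleted. We use two facts.

**(F1)** A term $I^1_Z$ with $Z\notin\mathcal Z$ annihilates $A$. It commutes with the other dissipative terms and with all maps supported in $\Lambda_0$.

**(F2)** The generator remains a Lindbladian if the $I^0_Z$ are multiplied by factors in $[0,1]$, or if $I^1_Z$ is deleted together with $I^0_Z$. All resulting propagators have cb-norm one.

*Proof of Result 1.* We use Lemmas 1 and 2 below. Rescale time so that $\lambda=1$. Put $\delta=(1-\theta)/4$ and take $T,\varepsilon_0$ from Lemma 2. Let $c$ be the constant in (A2) for $a=(1-2\delta)\mu$ and $b=\delta\mu$, and set

$$\varepsilon=\min\{1,\ \varepsilon_0,\ \delta e^{-T}/c\}.$$

Write $d=d(X,Y)$, and let $\Lambda_0$ be the neighbourhood of $X$ of radius $R=4((c_0+1)t+\mu d)/\mu$. By (A3),

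$$\|A(t)-\Phi(t,0)[A]\|\le C_0|X|\|A\|e^{-t-\mu d},\qquad|\Lambda_0^+|\le C|X|(1+t+d)^D .$$

Taking $d=0$ here and $m=0$ in Lemma 2 proves (2).

For (1), apply (A1) to $K=[B,\cdot]$, which satisfies $\|K[O]\|\le2\|B\|\|O\|_\circ$. In each term of (A1), the factors $\Phi^{Z_j}$ are pieces of the propagator of a single time-dependent perturbation of strength at most $v$. So Lemma 2 applies with $K_j=I^0_{Z_j}(s_j)$. Summing by (A2) with $q=e^T$ gives

$$\|[B,\Phi(t,0)[A]]\|\le C\|A\|\|B\||X|(1+t+d)^{D+1}e^{-(1-3\delta)t}\sum_{x\in X}e^{-(1-2\delta)\mu d(x,Y)}.$$

The last sum is at most $C\min\{|X|,|Y|\}e^{-(1-3\delta)\mu d}$. Since $1-3\delta=\theta+\delta$, the polynomial factor can be absorbed. ∎

The first lemma is the Lieb–Robinson iteration [1, 5, 15], arranged so that the dissipator does not contribute to the velocity.

**Lemma 1.** *Assume (D1). If $K$ is supported in $Y$ and $K[\mathbb 1]=0$, then*

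$$K\Phi(t,0)[A]=\sum_{m\ge0}\sum_{\rm chains}\int_{t\ge s_1\ge\dots\ge s_m\ge0}K\Phi^{Y}(t,s_1)I^0_{Z_1}(s_1)\Phi^{Z_1}(s_1,s_2)\cdots I^0_{Z_m}(s_m)\Phi^{Z_m}(s_m,0)[A]\,d\mathbf s,\tag{A1}$$

*where the chains are $Y\sim Z_1\sim\dots\sim Z_m\sim X$ with $Z_j\subset\Lambda_0$. For $a,b\ge0$ with $a+b<\mu$, there is $c=c(D,r,\mu,a,b)$ such that, for all $q>0$,*

$$\sum_{m\ge0}\frac{t^m}{m!}\sum_{\rm chains}\prod_{j=1}^mqJ_{Z_j}e^{b\operatorname{diam}Z_j}\le e^{ar+cqvt}\sum_{x\in X}e^{-a\,d(x,Y)}.\tag{A2}$$

*The limit $A(t)$ of $\Phi(t,0)[A]$ as $\Lambda_0\uparrow\Lambda$ exists. If $\Lambda_0$ contains all sites within distance $R$ of $X$, then*

$$\|A(t)-\Phi(t,0)[A]\|\le C_0|X|\|A\|e^{c_0vt-\mu R/4},\tag{A3}$$

*where $C_0,c_0$ depend only on $D,r,\mu$.*

*Proof.* Let $G$ be the sum of the $I^1_Z$, $Z\in\mathcal Z$, that meet $Y$. It is supported in $Y^+$. Every other term in the generator of $\Phi^Y$ commutes with both $G$ and $K$. Hence $K\Phi^Y(t,0)=\Psi Ke^{tG}$ for some map $\Psi$. The map $Ke^{tG}$ is supported in $Y^+$ and kills $\mathbb 1$, so $K\Phi^Y(t,0)[A]=0$ unless $Y\sim X$.

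Now iterate Duhamel's formula

$$\Phi(t,0)=\Phi^Y(t,0)+\sum_{Z\sim Y}\int_0^t\Phi^Y(t,s)I^0_Z(s)\Phi(s,0)\,ds,$$

with $I^0_Z(s)$ taking the role of $K$ at the next step. The system is finite, so the remainder tends to zero. This proves (A1).

For each chain there is $x\in X$ within distance $r$ of $Z_m$ (of $Y$, if $m=0$). Thus

$$1\le e^{ar-a\,d(x,Y)}\prod_je^{a(r+\operatorname{diam}Z_j)}.$$

Since $a+b<\mu$ and $|Z|\le(2\operatorname{diam}Z+1)^D$, we have

$$\sum_{Z\sim Z'}|Z|J_Ze^{ar+(a+b)\operatorname{diam}Z}\le cv|Z'|$$

for every finite $Z'$. Summing over $Z_1,\dots,Z_m$ in this order gives (A2). Taking $a=\mu/2$, $b=0$ and $q=1$, we obtain

$$\|K\Phi(t,0)[A]\|\le\|K\|_{cb}\|A\|e^{\mu r/2+cvt}\sum_{x\in X}e^{-\mu d(x,Y)/2}.\tag{A4}$$

By (F1), (F2) and Duhamel's formula, enlarging $\Lambda_0$ changes $\Phi(t,0)[A]$ by at most $\sum_{Z\not\subset\Lambda_0}\int_0^t\|I^0_Z(s)\Phi(s,0)[A]\|\,ds$. For these $Z$ and all $x\in X$, we have $d(x,Z)+\operatorname{diam}Z>R$. Therefore

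$$\sum_{Z\not\subset\Lambda_0}J_Ze^{-\mu d(x,Z)/2}\le v\,e^{-\mu R/4}\sum_ye^{-\mu d(x,y)/4}.$$

Together with (A4) and $vt\le e^{vt}$, this proves convergence and (A3). ∎

**Lemma 2.** *Assume (D1)–(D3) with $\lambda=1$, and let $0<\delta<1/2$. There are $T,\varepsilon_0>0$, depending only on $D,r,\kappa,\mu,\delta$, with the following property. Let $v\le\varepsilon_0$ and $t\ge s_1\ge\dots\ge s_m\ge0$. Let $K_j$ be supported in $Z_j\subset\Lambda_0$, with $K_j[\mathbb 1]=0$. Then*

$$O=\Phi(t,s_1)K_1\Phi(s_1,s_2)\cdots K_m\Phi(s_m,0)[A]$$

*satisfies*

$$\|O\|_\circ\le2e^T(1+t)|\Lambda_0^+|\,e^{-(1-\delta)^2t}\,\|A\|\prod_je^{T+\delta\mu\operatorname{diam}Z_j}\|K_j\|_{cb}.$$

*Proof.* Normalize $\|A\|=\|K_j\|_{cb}=1$, so that $\|O\|_\circ\le1$. The constant $T\ge\max\{1,\mu\}$ is chosen in Step 6. Let $n=\lfloor t/T\rfloor$.

The maps acting at times $\ge nT$ are contractions that send scalars to scalars, so they do not increase $\|\cdot\|_\circ$. At the cost of the factor $e^T$, we may therefore assume $t=nT$, $n\ge1$ and all $s_j<t$. We call $[(k-1)T,kT)$ *slot* $k$.

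**Step 1: faults.** Expand each propagator in its Dyson series in $L_0$, which converges absolutely. Each integrand is a *word* with two kinds of letters. The *vertices* are the $I^0_Z(s)$ and the $K_j$. The *dissipative letters* are the $e^{sI^1_Z}$, which we split at slot boundaries.

Suppose no vertex in slot $k$ meets $Z\in\mathcal Z$. Then the dissipative letters of $Z$ in that slot commute with every letter of the slot. They combine to $e^{TI^1_Z}=E_Z+R_Z$, where $\|R_Z\|_{cb}\le\kappa e^{-T}$. Expand all these sums too.

A resulting word has the *fault* $(Z,k,0)$ if its Dyson expansion contains at least one $I^0_Z$ in slot $k$. It has the fault $(Z,k,1)$ if $R_Z$ occurs in slot $k$. Write $Z_f$ and $k_f$ for the support and slot of a fault $f$. Let $\mathcal W(S)$ be the sum, with time integrals, of all words whose fault set is $S$. Then

$$O=\sum_S\mathcal W(S)[A].$$

We regard the $K_j$ as additional faults. They form a fixed set $P$, kept separate from $S$.

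**Step 2: an erasing surface.** A *ladder* is a sequence of distinct faults $f_1,\dots,f_p\in S\cup P$ with

$$k_{f_1}=1,\qquad Z_{f_i}\sim Z_{f_{i+1}},\qquad k_{f_{i+1}}\le k_{f_i}+1 .$$

We claim that $\mathcal W(S)[A]$ is a scalar if no ladder reaches slot $n$.

Call a fault *early* if it lies on a ladder, and *late* otherwise. For $Z\in\mathcal Z$ put

$$h(Z)=1+\max\{k_f:\ f\text{ early},\ Z_f\cap Z\ne\emptyset\}\le n,$$

with $\max\emptyset=0$. An early fault meeting $Z$ has $k_f<h(Z)$. A late fault meeting $Z$ has $k_f>h(Z)$, since otherwise it would start a ladder or extend one. So no fault in slot $h(Z)$ meets $Z$, and every word of $\mathcal W(S)$ contains $E_Z$ in that slot. Call these the *middle* letters.

Call the other dissipative letters of $Z$ early or late according as they come before or after slot $h(Z)$. Give each vertex the class of its fault. Every non-commuting pair of letters then respects the order early, middle, late:

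- Two dissipative letters always commute.
- For a vertex meeting $Z$ and a dissipative letter of $Z$, this follows from the inequalities above.
- If an early and a late vertex share a site $x$, they lie before and after slot $h(\{x\})$ respectively.

The word therefore equals $W_{\rm late}\big(\prod_{Z\in\mathcal Z}E_Z\big)W_{\rm early}$. The local observable $\big(\prod_{Z\in\mathcal Z}E_Z\big)W_{\rm early}[A]$ is annihilated by $I^1_Z$ for $Z\in\mathcal Z$, because $I^1_ZE_Z=0$. It is annihilated by the other $I^1_Z$ by (F1). By (D3) it is a scalar. Every letter maps scalars to scalars, which proves the claim.

**Step 3: a ladder forces a heavy cluster.** Put

$$Q=\frac{T}{\delta\mu}\ge1,\qquad H=\frac{2(2Q+r+2)}{\delta}.$$

Give each fault the weight $w(f)=1+\operatorname{diam}Z_f/Q$, and extend $w$ additively to sets. Fix a base point $x_f\in Z_f$ and define the pseudometric

$$\rho(f,f')=\max\{d(x_f,x_{f'}),\,|k_f-k_{f'}|\}.$$

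*Clusters* are defined recursively. A single fault is a cluster. The union of disjoint clusters $\Gamma,\Gamma'$ is a cluster if

$$\rho(\Gamma,\Gamma')\le H\min\{w(\Gamma),w(\Gamma')\}^2.\tag{A5}$$

Merging until no merger is possible partitions $S$ into clusters, called its *components*, no two of which satisfy (A5). By induction on its construction, every cluster contained in $S$ lies within one component.

Set $n_0=(1-\delta)n-w(P)$, and suppose until the last paragraph that $n_0>0$. Call a cluster *heavy* if its weight is at least $n_0$. We claim that $S$ contains a heavy cluster if some ladder reaches slot $n$.

Such a ladder has $p\ge n$ faults and total weight $w_*\ge p$. Its upward steps add up to less than $p$ slots, and hence so do its downward steps. Its length therefore satisfies

$$\ell=\sum_i\rho(f_i,f_{i+1})\le2\sum_i\operatorname{diam}Z_{f_i}+(r+2)p\le(2Q+r+2)\,w_* .$$

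Since $n_0>0$, the ladder meets $S$. Let $w_1\ge w_2\ge\dots\ge1$ be the weights of the components that it meets. The first $j$ of them are at mutual distance greater than $Hw_j^2$, so $\ell\ge(j-1)Hw_j^2$. It follows that

$$\sum_{j\ge2}w_j=\int_0^\infty\#\{j\ge2:w_j\ge y\}\,dy\le\int_0^\infty\frac{\ell\,dy}{H\max\{1,y\}^2}=\frac{2\ell}H\le\delta w_* .$$

Thus $w_*\le w(P)+w_1+\delta w_*$, which gives $w_1\ge n_0$.

**Step 4: prescribed faults are small.** Define $\alpha(Z,k,0)=TJ_Z$ and $\alpha(Z,k,1)=\kappa e^{-T}$. We claim that $\mathcal N(S)=\sum_{S'\supset S}\mathcal W(S')$ satisfies

$$\|\mathcal N(S)\|_{cb}\le\prod_{f\in S}\alpha(f).\tag{A6}$$

If some $(Z,k,1)\in S$ meets a vertex that $S\cup P$ requires in slot $k$, the sum is empty. Otherwise it can be resummed as follows.

- The choices between $E_Z$ and $R_Z$ that $S$ does not prescribe recombine to $e^{TI^1_Z}$.
- Prescribing $(Z,k,1)$ deletes from slot $k$ the term $I^1_Z$ and all $I^0_{Z'}$ meeting $Z$, and inserts a factor $R_Z$.
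- To prescribe $f=(Z,k,0)$, multiply $I^0_Z$ by a parameter $u_f$ during slot $k$ and apply $\int_0^1du_f\,\partial_{u_f}$. This keeps exactly the words containing at least one such vertex.

By Duhamel's formula, the mixed derivative inserts one $I^0_{Z_f}$ for each fault of the last kind, integrated over its slot. All propagators between the insertions have norm one by (F2). This proves (A6). It is here that complete positivity of the perturbed dynamics is essential.

**Step 5: inclusion–exclusion.** Let $\chi(S)=1$ if $S$ contains a heavy cluster, and $\chi(S)=0$ otherwise. By Steps 2 and 3 and Möbius inversion, $O$ differs by a scalar from

$$\sum_S\chi(S)\mathcal W(S)[A]=\sum_S\hat\chi(S)\mathcal N(S)[A],\qquad\hat\chi(S)=\sum_{U\subset S}(-1)^{|S\setminus U|}\chi(U).$$

We have $|\hat\chi(S)|\le2^{|S|}$ and $\hat\chi(\emptyset)=0$. Suppose some $f\in S$ lies in no heavy cluster contained in $S$. Then $\chi(U\cup\{f\})=\chi(U\setminus\{f\})$ for all $U\subset S$, so $\hat\chi(S)=0$.

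Thus only nonempty sets all of whose components are heavy contribute. By (A6),

$$\|O\|_\circ\le\min\{1,e^\Xi-1\}\le2\Xi,\qquad\Xi=\sum_{\Gamma\ \rm heavy}\ \prod_{f\in\Gamma}2\alpha(f).\tag{A7}$$

**Step 6: counting clusters.** Fix one construction of each cluster $\Gamma$, and at each merger draw a shortest edge between the two parts. This gives a spanning tree of $\Gamma$. If the parts have weights $w,w'$, the length $\rho_e$ of the edge satisfies

$$1+\rho_e\le2H\min\{w,w'\}^2\le8H\Big(\frac{ww'}{w+w'}\Big)^2 .$$

The product of $ww'/(w+w')$ over all mergers telescopes to $w(\Gamma)^{-1}\prod_fw(f)$. Hence

$$\prod_e(1+\rho_e)\le\prod_{f\in\Gamma}8Hw(f)^2 .$$

Put $\beta=(1-\delta)T$ and $\eta(f)=2\alpha(f)e^{\beta w(f)}(8Hw(f)^2)^{D+2}$. Then

$$\Xi\le e^{-\beta n_0}\sum_\Gamma\prod_{f\in\Gamma}\eta(f)\prod_e(1+\rho_e)^{-(D+2)} .$$

Let $\bar\eta$ be the largest sum of $\eta(f)$ over the faults with a given base point and slot. We have $\beta w(f)\le(1-\delta)T+\delta\mu\operatorname{diam}Z_f$, $w(f)\le1+\operatorname{diam}Z_f$ and $H=O(T)$. Each site lies in at most $2^{(2r+1)^D}$ members of $\mathcal Z$. Consequently

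$$\bar\eta\le C(D,r,\mu,\delta)\,T^{D+2}\big(\kappa e^{-\delta T}+Te^Tv\big).$$

By a dyadic decomposition, the sum of $(1+\rho)^{-(D+2)}$ over all space-time points, seen from any one of them, is at most $G_D=2\cdot4^{D+1}$. Choose first $T$ large and then $\varepsilon_0$ small, so that $\bar\eta\le1/(8G_D)$.

There are at most $4^{p-1}$ rooted plane trees with $p$ vertices. Summing over their labellings by faults, from the leaves to the root, gives

$$\Xi\le e^{-\beta n_0}\,n|\Lambda_0^+|\,\bar\eta\sum_{p\ge1}(4G_D\bar\eta)^{p-1}\le n|\Lambda_0^+|e^{-\beta n_0}.$$

By (A7), $\|O\|_\circ\le2n|\Lambda_0^+|e^{-\beta n_0}$. This also holds when $n_0\le0$, because $\|O\|_\circ\le1$. Finally, $n\le t$ and

$$e^{-\beta n_0}\le e^{-(1-\delta)^2nT}\prod_je^{T+\delta\mu\operatorname{diam}Z_j}.\qquad∎$$

## Appendix B: Proofs of Results 2 and 3

*Proof of Result 2.* The kernel of $L_1$ is closed under adjoints, so it contains a local self-adjoint $N_0$ that is not a scalar. Shift and scale it so that its extreme eigenvalues are $\pm1$, with unit eigenvectors $\psi_\pm$. Let $N_j$ be equally spaced translates along an axis, with disjoint supports $X_j$.

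Let the channel $T_j$ measure $X_{j+1}$ with Kraus operators $\sqrt{(\mathbb 1\pm N_{j+1})/2}$, and prepare $\psi_\pm$ on $X_j$ according to the outcome. Then $T_j[N_j]=N_{j+1}$, and $T_j[N_i]=N_i$ for $i\ne j$.

For any $g>0$, put $L_0=g\sum_j(T_j-\mathrm{id})$. Then $(L_0+L_1)[N_j]=g(N_{j+1}-N_j)$, so

$$N_0(t)=\sum_{j\ge0}p_jN_j,\qquad p_j=e^{-gt}\frac{(gt)^j}{j!}.$$

Let $B_t$ be a product of unitaries exchanging $\psi_+$ and $\psi_-$ on each $X_j$ with $gt/2\le j\le2gt$. Then $\|[B_t,N_0(t)]\|\ge2\sum_{gt/2\le j\le2gt}p_j$, which tends to $2$. ∎

*Proof of Result 3(i).* Use the truncation of Appendix A, with $\Lambda_0$ the neighbourhood of $X$ of radius $4(c_0v+\lambda)t/\mu$. Each $E_Z$ is an idempotent channel preserving the faithful state $\omega$, so it is a conditional expectation. Hence

$$\mathcal M=\{O\in\mathcal A_{\Lambda_0^+}:E_Z[O]=O\text{ for all }Z\notin\mathcal Z\}$$

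is a finite-dimensional $C^*$-algebra containing $A$. By (F1), every term of the truncated generator preserves it. Enumerate the $E_Z$, $Z\in\mathcal Z$, as $E_1,\dots,E_N$. By (D3), their product equals $\omega(\cdot)\mathbb 1$ on $\mathcal M$.

For a state $\varphi$ on $\mathcal M$, let $\mathcal S(\varphi)=\mathsf D(\varphi\|\omega)$ be the relative entropy. The chain rule for an $\omega$-preserving conditional expectation $E$ states that $\mathcal S(\varphi)=\mathsf D(\varphi\|\varphi\circ E)+\mathcal S(\varphi\circ E)$ [20]. Put $\varphi_j=\varphi\circ E_1\cdots E_j$. The chain rule, commutativity and monotonicity of relative entropy give

$$\mathcal S(\varphi)=\sum_j\mathsf D(\varphi_{j-1}\|\varphi_j)\le\sum_j\mathsf D(\varphi\|\varphi\circ E_j)=\sum_j\big(\mathcal S(\varphi)-\mathcal S(\varphi\circ E_j)\big).$$

By convexity, $\mathcal S(\varphi\circ(\mathrm{id}+\tau L_1))\le(1-\tau\lambda)\mathcal S(\varphi)$ for $0\le\tau\lambda N\le1$. The truncated $e^{\tau L_0}$ preserves $\omega$, so it does not increase $\mathcal S$. The Lie product formula then yields

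$$\mathcal S(\varphi\circ\Phi(t,0))\le e^{-\lambda t}\mathcal S(\varphi).$$

It remains to bound the initial entropy. Let $\operatorname{tr}$ be the normalized trace. By faithfulness and translation invariance, there is $c_1>0$ with $c_1\operatorname{tr}\le\omega\le c_1^{-1}\operatorname{tr}$ on every $\mathcal A_Z$ with $\operatorname{diam}Z\le r$. Thus $\operatorname{tr}\circ E_Z\ge c_1^2\operatorname{tr}$ on $\mathcal A_Z$. This inequality between densities persists after tensoring with the identity. On $\mathcal A_{\Lambda_0^+}$ we obtain

$$\omega=\operatorname{tr}\circ\prod_{Z\cap\Lambda_0^+\ne\emptyset}E_Z\ge e^{-C|\Lambda_0^+|}\operatorname{tr}.$$

Hence $\mathcal S(\varphi)\le C'|\Lambda_0^+|$ for every state $\varphi$. Pinsker's inequality and (A3) now give (3).

For localization, let $c$ be the constant in (A4) and put $t_*=\mu d(X,Y)/(4(cv+\lambda))$. For $t\le t_*$, (A4) gives a factor $e^{-\mu d(X,Y)/4}$. For $t\ge t_*$, (3) gives a factor $C(1+v/\lambda)^{D/2}e^{-\lambda t_*/4}$. So we may take $\xi=16(1+cv/\lambda)/\mu$. ∎

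*Proof of Result 3(ii).* There is a local projection $P_0\ne0$ with $\omega(P_0)=0$. Take equally spaced translates $P_j$, $j\in\mathbb Z$, whose supports $X_j$ are more than $r$ apart.

For $i=j\pm1$, let the channel $T_{ji}$ measure $P_j$ and, on outcome $1$, prepare on $X_i$ a vector in the range of $P_i$. Since $\omega(P_j)=0$, we have $\omega\circ T_{ji}=\omega$. Thus $L_0=g\sum_{|i-j|=1}(T_{ji}-\mathrm{id})$ is frustration free.

Represent the dynamics by Poisson clocks. Start from $\omega\circ K$, where $K$ resets $X_0$ into the range of $P_0$, and declare the index $0$ infected. A ring of $T_{ji}$ infects $i$ if $j$ is infected. A ring of any $E_Z$ with $\operatorname{diam}Z\le r$ that meets $X_j$ heals $j$. Given the clocks, $P_j=1$ with certainty whenever $j$ is infected.

The infected set is a contact process on $\mathbb Z$ with infection rate $g$ and healing rate $k\lambda$, for a fixed integer $k$. For $g>2k\lambda$ it survives with probability $p>0$. On survival, its rightmost site divided by $t$ converges almost surely to a constant $\nu>0$ [21, Chapter VI].

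Put $A_t=\mathbb 1-\prod_{\nu t/2\le j\le2\nu t}(\mathbb 1-P_j)$. Then

$$\omega(A_t(t))=0,\qquad\liminf_{t\to\infty}\omega(K[A_t(t)])\ge p .$$

The channel $K$ fixes the average of any operator $O$ over conjugation by the unitaries $U\in\mathcal A_{X_0}$. Hence $\|K[O]-O\|\le2\max_U\|[U,O]\|$. There are therefore unitaries $B_t\in\mathcal A_{X_0}$ with $\liminf_{t\to\infty}\|[B_t,A_t(t)]\|\ge p/2$. ∎

## References

1. E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972).
2. P. W. Anderson, Phys. Rev. **109**, 1492 (1958).
3. C. K. Burrell, J. Eisert and T. J. Osborne, Phys. Rev. A **80**, 052319 (2009).
4. B. Descamps, *Asymptotically decreasing Lieb-Robinson velocity for a class of dissipative quantum dynamics*, arXiv:1305.6888.
5. B. Descamps, *Killing of transport in lattices driven by local quantum stochastic dynamics*, arXiv preprint (January 2015).
6. T. S. Cubitt, A. Lucia, S. Michalakis and D. Pérez-García, *Stability of local quantum dissipative systems*, arXiv:1303.4744.
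7. J. A. Montañà-López, B. Roos, S. Stengele, Á. Capel and R. Trivedi, *Is rapid mixing stable?*, arXiv:2609.36016.
8. S. Lin, *Undecidability of rapid-mixing and stability in open quantum many-body systems*, arXiv:2612.12401.
9. N. Crawford, W. De Roeck and M. Schütz, *Uniqueness regime for Markov dynamics on quantum lattice spin systems*, arXiv:1506.00530.
10. A. W. Majewski and B. Zegarlinski, *Quantum stochastic dynamics I*, Math. Phys. Electron. J. **1** (1995).
11. L. Bertini, A. De Sole, G. Posta and C. Presilla, *Perturbative criteria for the ergodicity of interacting dissipative quantum lattice systems*, arXiv:2402.15488.
12. C. Rouzé, D. Stilck França and Á. M. Alhambra, *Optimal quantum algorithm for Gibbs state preparation*, arXiv preprint (2024).
13. A. Bakshi, A. Liu, A. Moitra and E. Tang, *A Dobrushin condition for quantum Markov chains*, arXiv preprint (2025).
14. N. Crawford and W. De Roeck, *Stability of the uniqueness regime for ferromagnetic Glauber dynamics under non-reversible perturbations*, Ann. Henri Poincaré **19** (2018).
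15. D. Poulin, Phys. Rev. Lett. **104**, 190401 (2010); B. Nachtergaele, A. Vershynina and V. A. Zagrebnov, Contemp. Math. **552**, 161 (2011).
16. N. Dirr, P. W. Dondl, G. R. Grimmett, A. E. Holroyd and M. Scheutzow, *Lipschitz percolation*, Electron. Commun. Probab. **15**, 14 (2010).
17. P. Aliferis, D. Gottesman and J. Preskill, *Quantum accuracy threshold for concatenated distance-3 codes*, arXiv:quant-ph/0504218.
18. J. Fröhlich and T. Spencer, Commun. Math. Phys. **84**, 87 (1982).
19. D. W. Stroock and B. Zegarlinski, Commun. Math. Phys. **149**, 175 (1992).
20. M. Ohya and D. Petz, *Quantum Entropy and Its Use* (Springer, 1993).
21. T. M. Liggett, *Interacting Particle Systems* (Springer, 1985).
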